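# A short proof of the Medvedev–Yoo theorem on multimodal oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Medvedev and Yoo showed that a subcritical Andronov–Hopf bifurcation in $\mathbb R^3$, combined with a return mechanism and strong contraction, produces sustained multimodal oscillations. They also bounded the interspike intervals from both sides. We give a short proof based on one inequality: on a fixed neighbourhood of the equilibrium, the amplitude of every orbit lies between two exact solutions of $\dot R=\alpha R+\gamma R^3$. The proof uses only Taylor's formula and scalar differential inequalities.

## 1. Previous work and what is new

Guckenheimer and Willms [2] found the asymptotics of interspike intervals for a model problem near a subcritical Hopf–homoclinic bifurcation. The main theorem of Medvedev and Yoo [1, Theorem 4.1] extends this to a general class of flows. The sequel [3] treats the border between sub- and supercritical bifurcation, and [4] surveys mixed-mode oscillations. Recent work on the related Shilnikov–Hopf problem [5] computes the local passage from a truncated normal form.

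I know of no proof of the theorem other than the one in [1]. That proof rescales the variables, establishes attraction to a slow manifold, reduces the equations to it, and integrates the reduced equation with error terms (§3 there). This analysis holds only in a region that shrinks with the small parameter $\epsilon$. A second analysis, by successive approximations, brings orbits to within $O(\epsilon^2)$ of the equilibrium (§5 there).

The new step here is Lemma 1. It rests on the observation that **multiplying an amplitude by a constant changes the cubic coefficient of its equation but not the linear one**. A constant factor therefore absorbs all the error terms, for the whole passage and on a neighbourhood independent of $\epsilon$. As a result:

- No rescaling, invariant manifold, invariant foliation or averaging theorem is needed.
- One estimate covers both the fast approach and the slow escape.
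- Incoming orbits need only be followed to a fixed distance from the equilibrium, which takes a direct integration.

We also obtain numerical constants in the bounds. Finally, we prove the no-re-entry clause in the definition of multimodal oscillations, which is not checked in [1].

Several ingredients are borrowed. The paraboloid $s=H(y)$ and the variable $\rho^{-2}$ used below appear in [1]. Removing oscillating terms by trigonometric corrections is the classical Poincaré–Lyapunov computation; compare [6]. Adding a multiple of a decaying variable is the usual device of composite Lyapunov functions.

## 2. Statement

Write $x=(s,y)\in\mathbb R\times\mathbb C$, $y=\rho e^{i\theta}$ and $L=|\ln\epsilon|$. In the notation of [1], $s=x_1$ and $y=x_2+ix_3$. Consider smooth vector fields

$$
\dot s=f(s,y)=-s+h_1(x),\qquad \dot y=g(s,y)=(\alpha+ib)y+h_2(x), \tag{1}
$$

depending on $\epsilon$ and on $\alpha\in(0,M\epsilon^2]$. Put $w(s)=f(s,0)$, and let $A(s)=D_yg(s,0)$, a real $2\times2$ matrix. Denote the eigenvalues of its symmetric part by $-\underline\lambda(s)\le-\bar\lambda(s)$.

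The contraction hypothesis makes the vector field depend on $\epsilon$, so we write out the uniformity that is implicit in [1]. The constants $B\ge1$, $M\ge3$, $d_1<d_2<0$ and $c_1,\delta_1,\zeta>0$ are independent of $\epsilon$ and $\alpha$.

### Standing assumptions

**(S1)** On a fixed ball about $0$,

$$
h(0)=0,\quad Dh(0)=0,\quad \|h\|_{C^4}\le B,\quad B^{-1}\le b\le B,\quad g(s,0)=0 .
$$

As $\epsilon\to0$, uniformly in $\alpha$, we have $b\to\beta$, and the Taylor coefficients of $h$ at $0$ up to order three converge. The first Lyapunov coefficient $\gamma$ of the limit, given by (7) below, is positive.

**(S2)** In the tube $d_1\le s<0$, $\rho\le\delta_1$,

$$
w\ge\frac{|s|}{BL},\qquad |f-w|\le \nu w,\qquad |g-Ay|\le L\nu w\rho,\qquad\text{where }\nu=\frac{B\rho}{|s|}.
$$

The tube is thin: $4k\delta_1\le1$, where $k=B(1+|d_1|)/|d_2|$.

Assumption (S1) is the smooth local setting of [1], with the stable manifold straightened as it is there. Assumption (S2) follows from the bounds $w\ge C_1|s|$, $f-w=O(\rho)$ and $g-Ay=O(\rho^2)$, with $\delta_1$ sufficiently small, which open [1, §5].

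### Global hypotheses

Let $\rho^2P(\theta)$ be the quadratic part of $h_1(0,y)$, and let $U$ be the periodic solution of

$$
(1+2\alpha)U+bU'=P. \tag{2}
$$

Let $U_0$ be its limit as $\epsilon\to0$. The cross-sections are

$$
\Sigma^+=\{|s|\le c_1\delta^2,\ \rho=\delta\},\qquad \Sigma^-=\{s=d_1,\ \rho\le\delta_1\}.
$$

Here $c_1>\max|U_0|$, so that $\Sigma^+$ cuts across the paraboloid $s=\rho^2U_0(\theta)$. We allow any $\delta=\delta(\epsilon)\to0$ with $\delta/\epsilon^2\to\infty$. The last condition places $\Sigma^+$ outside the region where orbits start. The restriction $\delta=o(\epsilon^{2/3})$ of [1] is not needed.

**(G1)** Every orbit from $\Sigma^+$ reaches $\Sigma^-$, and $\rho\ge\zeta$ at its first arrival. For each small fixed neighbourhood of $0$, the flight from first leaving that neighbourhood to reaching $\Sigma^-$ takes time $O(\epsilon^{-2})$.

**(G2)** The function $\bar\lambda$ is decreasing on $[d_1,0]$, and $\upsilon=\min_{[d_1,d_2]}\bar\lambda/w$ satisfies $e^{-\upsilon(d_2-d_1)}\le B\epsilon^2$.

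**(G3)** $\underline\lambda/w\le ML$ on $[d_1,0)$.

The time bound in (G1) weakens the regular dependence of the outer flight time on $\epsilon$, which is used at the end of [1, §5]. We need this bound and $\zeta$ only for the upper estimate. In [1], the second part of (G2) is written $\upsilon=O(|\ln\epsilon|)$. Our inequality is the meaning given to this in the proof of Lemma 5.3 there.

Put $\eta=\delta_1e^{-\upsilon(d_2-d_1)}$. Fix any constant $r_1\in(0,3]$ such that $10\eta\le r_1\epsilon^2$ for small $\epsilon$. The choice $r_1=10B\delta_1$ always qualifies.

**Theorem.** *Assume (S1), (S2), (G1) and (G2). There are constants $r_2>0$ and $c=c(B)>0$ such that the following holds for all small $\epsilon$ and all $\alpha\in(0,M\epsilon^2]$. For every orbit with $|x(0)|\le M\epsilon^2$ that is not in the stable manifold $W^s(0)$, there are times $0<t_1<t_2<\cdots\to\infty$ with these properties.*

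**(a)** *$|x(t_{2i})|\le r_1\epsilon^2$ and $|x(t_{2i-1})|>r_2$ for all $i\ge1$.*

**(b)** *Suppose $t'\in(t_{2i-1},t_{2i+1})$ and $|x(t')|\le r_1\epsilon^2$. Then $|x|\le3r_1\epsilon^2$ between $t_{2i}$ and $t'$. If $r_1\epsilon^2\le c\alpha$, then $|x|\le r_1\epsilon^2$ there.*

**(c)** *The interspike intervals $\tau_i=t_{2i+1}-t_{2i-1}$ satisfy*

$$
\tau_i\ge\frac1{2\alpha}\ln\Big(1+\frac{\alpha}{45\,\gamma\epsilon^4}\Big).
$$

**(d)** *If (G3) also holds, then*

$$
\tau_i\le\frac1{2\alpha}\ln\Big(1+\frac{\alpha}{\gamma\epsilon^{4+\chi}}\Big),\qquad \chi=2(2M+1)|d_1|.
$$

To recover [1, Theorem 4.1], use its scaling $\alpha=\mu\epsilon^2$, with $\mu$ in any interval $[\mu_0,M]$, $\mu_0>0$. Take $\delta_1$ sufficiently small, as in [1], so that $r_1=10B\delta_1\le c\mu_0$. Then (a) and (b) are the definition of multimodal oscillations [1, Definition 4.1]. Parts (c) and (d) are the bounds of that theorem, with $C^-=1/45$ and $C^+=1$.

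When $\alpha/\epsilon^2\to0$, the only change is the factor 3 in (b). Remark 2 shows that this factor cannot then be replaced by 1.

Below, all estimates are uniform in $\alpha$ and in the orbit, and $\epsilon$ is chosen small last.

## 3. Comparison with the amplitude equation

Define

$$
\varphi(t)=\frac{e^{2\alpha t}-1}{\alpha},\qquad Z=\{|s|\le r,\ \rho<r\}.
$$

**Lemma 1.** *Fix a sufficiently small $r>0$. For small $\epsilon$, every orbit starting in $Z$ with $\rho(0)=\rho_0>0$ satisfies*

$$
\frac1{4\rho_0^2}\ \le\ \frac{e^{2\alpha t}}{\rho(t)^2}+\gamma\varphi(t)\ \le\ \frac4{\rho_0^2} \tag{3}
$$

*as long as it stays in $\overline Z$.*

The middle expression is the first integral of $\dot\rho=\alpha\rho+\gamma\rho^3$. Thus (3) compares $\rho(t)$ with the solutions of that equation starting at $\rho_0/2$ and $2\rho_0$.

*Proof.* The axis is invariant, so $\rho$ stays positive. For a trigonometric polynomial $F$, we solve $\kappa p+bp'=F$ by dividing the $n$th Fourier coefficient of $F$ by $\kappa+inb$. The divisors needed are bounded away from zero if $\kappa\ge\frac12$, or if the mean $\langle F\rangle$ vanishes.

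*Step 1: the decaying variable.* The solution $U$ of (2) has only the harmonics $0,\pm2$, so $H(y)=\rho^2U(\theta)$ is a quadratic form. Put $u=s-H(y)$. Taylor's formula gives

$$
h_1=\rho^2P+O(|x||u|+\rho^3),\qquad \dot H=\rho^2(2\alpha U+bU')+O(\rho u^2+\rho^3).
$$

By (2), $\dot u=-u+O(|x||u|+\rho^3)$. The function $|u|$ is Lipschitz in $t$, and for small $r$ we get, almost everywhere,

$$
\frac{d}{dt}|u|\le-\tfrac12|u|+C\rho^3. \tag{4}
$$

*Step 2: the amplitude.* Since $h_2(s,0)=0$, we have $\partial_sh_2=O(\rho)$. Hence $h_2(s,y)=h_2(H(y),y)+O(\rho|u|)$. Expand $h_2(H(y),y)$ to third order and divide (1) by $y$:

$$
\frac{\dot\rho}{\rho}+i\dot\theta=\alpha+ib+\rho\,\big(X(\theta)+iY(\theta)\big)+\rho^2W(\theta)+O(|u|+\rho^3). \tag{5}
$$

Here $X,Y,W$ are trigonometric polynomials. The real polynomials $X$ and $Y$ change sign under $\theta\mapsto\theta+\pi$, so $\langle X\rangle=0$. Define $p$, $G$ and $q$ in turn by

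$$
\alpha p+bp'=X,\qquad G=\operatorname{Re}W-pX-p'Y,\qquad 2\alpha q+bq'=G-\langle G\rangle .
$$

By (5), up to errors $O(|u|+\rho^3)$,

$$
\frac d{dt}(\rho p)=\rho X+\rho^2(pX+p'Y),\qquad \frac d{dt}(\rho^2q)=\rho^2\big(G-\langle G\rangle\big).
$$

Therefore $\ell=\ln\rho-\rho p(\theta)-\rho^2q(\theta)$ satisfies

$$
\big|\dot\ell-\alpha-\langle G\rangle\rho^2\big|\le C(|u|+\rho^3). \tag{6}
$$

We use the same constant $C=C(B)$ in (4) and (6). In the limit $\epsilon\to0$ we have $\beta p'=X$, and so $\langle pX\rangle=0$. Thus

$$
\langle G\rangle\longrightarrow\gamma=\big\langle \operatorname{Re}W-XY/\beta\big\rangle\big|_{\epsilon=0}, \tag{7}
$$

which is the usual polar formula for the first Lyapunov coefficient.

*Step 3: two barriers.* Set

$$
R_\pm=\exp\Big(\ell\pm\big(2C|u|+\tfrac12\big)\Big).
$$

Then $R_\pm^2/\rho^2=e^{\pm1+O(r)}$. Since $2<e<4$, for small $r$ we have

$$
\tfrac14\rho^2\le R_-^2\le\tfrac12\rho^2,\qquad 2\rho^2\le R_+^2\le4\rho^2 .
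$$

When we differentiate $\ln R_\pm$, the decay in (4) cancels the error $C|u|$ in (6). The remaining errors total at most $\big((C+2C^2)r+|\langle G\rangle-\gamma|\big)\rho^2$. This is at most $\frac12\gamma\rho^2$ for small $r$ and $\epsilon$. So, almost everywhere,

$$
\frac{\dot R_+}{R_+}\le\alpha+\tfrac32\gamma\rho^2\le\alpha+\gamma R_+^2,\qquad
\frac{\dot R_-}{R_-}\ge\alpha+\tfrac12\gamma\rho^2\ge\alpha+\gamma R_-^2 .
$$

The locally Lipschitz functions $E_\pm=e^{2\alpha t}R_\pm^{-2}+\gamma\varphi(t)$ have derivatives

$$
\dot E_\pm=2e^{2\alpha t}R_\pm^{-2}\big(\alpha+\gamma R_\pm^2-\dot R_\pm/R_\pm\big).
$$

Hence $E_+(t)\ge E_+(0)\ge1/(4\rho_0^2)$ and $E_-(t)\le E_-(0)\le4/\rho_0^2$. The middle term of (3) lies between $E_+(t)$ and $E_-(t)$. ∎

Fix such an $r<|d_2|$, small enough that also

$$
s\dot s=-s^2+O(|s|^3)<0\qquad\text{whenever }\rho\le|s|\le r,\ s\ne0. \tag{8}
$$

An orbit can then leave $Z$ only by reaching $\rho=r$. The next lemma collects the consequences of (3).

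**Lemma 2.** *Let an orbit start in $Z$ with $0<\rho_0\le M\epsilon^2$, and let $\sigma$ be its exit time. For small $\epsilon$:*

1. *$\dfrac1{5\gamma\rho_0^2}\le\varphi(\sigma)\le\dfrac4{\gamma\rho_0^2}$.*
2. *$\sigma>1/\epsilon$ and $|x(1/\epsilon)|\le3\rho_0+O(\epsilon^4)$. The orbit meets $\Sigma^+$ before time $\sigma$.*
3. *Let $a=r_1\epsilon^2$ and $0<t'<\sigma$. If $|x(0)|\le a$ and $|x(t')|\le a$, then $|x|\le3a$ on $[0,t']$. If also $a\le c\alpha$, with $c=c(B)>0$, then $|x|\le a$ there.*

*Proof.* (1) The right half of (3) shows that $\sigma$ is finite and gives the upper bound. Since $e^{2\alpha\sigma}=1+\alpha\varphi(\sigma)$, the left half at $t=\sigma$ reads

$$
\frac1{4\rho_0^2}\le\frac1{r^2}+\Big(\gamma+\frac\alpha{r^2}\Big)\varphi(\sigma).
$$

The lower bound follows because $\rho_0$ and $\alpha$ tend to $0$.

(2) For $t\le1/\epsilon$ we have $e^{2\alpha t}=1+o(1)$ and $\varphi(t)=O(1/\epsilon)=o(\rho_0^{-2})$. So (3) gives $\rho(t)\le3\rho_0<\delta<r$ up to time $1/\epsilon$, and in particular $\sigma>1/\epsilon$. Integrating (4) gives

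$$
|s-\rho^2U(\theta)|=|u(t)|\le|u(0)|e^{-t/2}+2C\max_{[0,t]}\rho^3. \tag{9}
$$

At $t=1/\epsilon$ this yields $s=O(\epsilon^4)$. The first time at which $\rho=\delta$ lies in $(1/\epsilon,\sigma)$. At that time, (9) yields $|s|\le(\max|U_0|+o(1))\delta^2\le c_1\delta^2$.

(3) The right half of (3), applied from any starting time $t\le t'$, gives $\rho(t)\le2\rho(t')\le2a$. By (8), $|s|$ cannot cross $2a$. Hence $|x|\le3a$ on $[0,t']$.

For the sharper claim put $N=|x|^2/2$. Then $\dot N=-s^2+\alpha\rho^2+x\cdot h(x)$. Differentiating again,

$$
\ddot N+\dot N=s^2+(\alpha+2\alpha^2)\rho^2+O(|x|^3)\ge|x|^2\big(\alpha-C'|x|\big),
$$

with $C'=C'(B)$. Take $c=1/(4C')$. If $a\le c\alpha$, the right side is positive on $[0,t']$. So $N$ has no interior maximum, and $|x|\le a$. ∎

## 4. The contracting tube

**Lemma 3.** *For small $\epsilon$, an orbit starting on $\Sigma^-$ with $\rho>0$ reaches $s=-r$ in time $O(L)$, with $0<\rho\le3\eta$. If (G3) holds and initially $\rho\ge\zeta$, then on arrival $\rho\ge\zeta\epsilon^{\chi/2}$.*

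*Proof.* By (S2),

$$
(1-\nu)w\le\dot s\le(1+\nu)w,\qquad -\underline\lambda-L\nu w\le\frac{\dot\rho}{\rho}\le-\bar\lambda+L\nu w . \tag{10}
$$

While $\nu\le\frac12$, we may use $s$ as the independent variable.

By (G2), $L\le\upsilon|d_1|$ for small $\epsilon$. On $[d_1,d_2]$ we therefore have $\nu\le k\rho\le\frac14$ and $L\nu\le\upsilon k\rho$. So

$$
\frac{d\rho}{ds}\le-\upsilon\rho\,\frac{1-k\rho}{1+k\rho}\le-\upsilon\rho\,(1-2k\rho)<0 .
$$

The orbit stays in the tube, and $z=1/\rho-2k$ satisfies $dz/ds\ge\upsilon z$ and $z(d_1)\ge1/(2\delta_1)$. Hence $\rho\le2\eta$ at $s=d_2$.

On $[d_2,-r]$ we have $\bar\lambda\ge\bar\lambda(0)=-\alpha$. As long as $\rho\le3\eta$, we have $\nu=O(\epsilon^2)$ and

$$
\frac{d\ln\rho}{ds}\le2\Big(\frac\alpha w+L\nu\Big)=O(L\epsilon^2).
$$

Thus $\rho\le(2+o(1))\eta$, and the level $3\eta$ is never reached. Throughout $[d_1,-r]$ we have $\dot s\ge w/2\ge r/(2BL)$, so the time taken is $O(L)$.

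Under (G3), the bounds (10) and $\nu\le\frac12$ give $d\ln\rho/ds\ge-(2M+1)L$ throughout. Integrating gives $\rho\ge\zeta\epsilon^{(2M+1)|d_1|}$. ∎

## 5. Proof of the theorem

The axis segment $d_1\le s\le r$ lies in $W^s(0)$, so our orbit never meets it. Put $r_2=r/2$ and $t_0=0$. For $i\ge1$ define:

- $t_{2i-1}$, the first time after $t_{2i-2}$ at which the orbit leaves $Z$;
- $t_{2i}$, the first time after $t_{2i-1}$ at which $|x|\le r_1\epsilon^2$.

We show by induction that these times are finite. Suppose $t_{2i-2}$ is finite. By Lemma 2, so is $t_{2i-1}$, and the orbit meets $\Sigma^+$ in between. By (G1) it goes on to $\Sigma^-$, necessarily after $t_{2i-1}$. By Lemma 3 it then enters $Z$ at some time $t^*$, with amplitude $\rho^*\le3\eta$. By Lemma 2 it stays in $Z$ for a time $\sigma^*>1/\epsilon$, and

$$
|x(t^*+1/\epsilon)|\le9\eta+O(\epsilon^4)\le r_1\epsilon^2 .
$$

Therefore

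$$
t_{2i}\le t^*+1/\epsilon,\qquad t_{2i+1}\le t^*+\sigma^*. \tag{11}
$$

This completes the induction and proves (a).

Any $t'$ as in (b) lies in $[t_{2i},t_{2i+1})$. So (b) is part 3 of Lemma 2, applied from time $t_{2i}$.

Part 1 of Lemma 2, applied from the same time, gives

$$
\varphi(\tau_i)\ge\varphi(t_{2i+1}-t_{2i})\ge\frac1{5\gamma r_1^2\epsilon^4}\ge\frac1{45\gamma\epsilon^4}.
$$

This is (c), and it implies $t_i\to\infty$.

Finally, assume (G3). By (G1) and Lemma 3, $T=t^*-t_{2i-1}=O(\epsilon^{-2})$ and $\rho^*\ge\zeta\epsilon^{\chi/2}$. In particular $\alpha T=O(1)$. By (11) and Lemma 2, for small $\epsilon$,

$$
\varphi(\tau_i)\le\varphi(T+\sigma^*)=\varphi(T)+e^{2\alpha T}\varphi(\sigma^*)
\le e^{2\alpha T}\Big(2T+\frac4{\gamma\zeta^2\epsilon^{\chi}}\Big)\le\frac1{\gamma\epsilon^{4+\chi}} .
$$

This is (d). ∎

## 6. Remarks

**1. The choice of spike times does not matter.** Replace $t_{2i-1}$ by any time in $(t_{2i-2},t_{2i})$ at which the orbit is outside $Z$. By (11), this delays it by at most $t^*-t_{2i-1}=O(\epsilon^{-2})$. The proofs of (c) and (d) go through unchanged.

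**2. The proviso in (b) cannot be dropped.** Suppose that near the origin

$$
\dot s=-s,\qquad \dot y=y\,(\alpha+i+s+\operatorname{Re}y+|y|^2),\qquad \alpha=o(\epsilon^2).
$$

Here $\gamma=1$ and $\dot\theta=1$. The function $v=1/\rho+\sin\theta$ satisfies $\dot v=-(\alpha+s)/\rho-\rho$.

An orbit entering $Z$ with $\rho=o(\epsilon^2)$ has $s=O(e^{-1/\epsilon})$ by the time $\rho$ is of order $\epsilon^2$. In that range $\dot v=o(1)$. So for any fixed $r_1$, the quantity $1/\rho=v-\sin\theta$ oscillates many times across the level $1/(r_1\epsilon^2)$. The orbit leaves and re-enters the ball $|x|\le r_1\epsilon^2$ many times with no spike in between, whatever the return mechanism.

**3. The coefficient $\gamma$.** Formula (7) agrees with the definition in [1, §3], as the mean cubic coefficient of the radial equation with the angle as time. The explicit polynomial $Q_3$ in [1, Appendix A] omits the term $-XY/\beta$, which comes from dividing by $\dot\theta$.

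The constants $1/45$, $1$ and $\chi$ do not depend on $\gamma$, but the threshold for $\epsilon$ does. This is already forced by the equation $\dot\rho=\alpha\rho+\gamma\rho^3$. Its passage time is at most $\alpha^{-1}\ln(r/\rho_0)$, while the bound in (c) diverges as $\gamma\to0$ at fixed $\epsilon$ and $\alpha$.

**4. The local result [1, Theorem 3.1] also follows.** There $h$ and $b$ are smooth in $\alpha$, with $|\alpha|=O(\epsilon^2)$, $|s(0)|\le M^2\epsilon^2$ and $\rho(0)\le M\epsilon$. Estimate (9) uses neither the signs of $\alpha$ and $\gamma$ nor the invariance of the axis.

While $\rho\le2M\epsilon$, it gives $s=O(\epsilon^2)$, and hence $\dot y=i\beta y+O(\epsilon^2)$. So $\rho\le2M\epsilon$ persists for a time at least of order $1/\epsilon$. From time $2L$ on, and as long as this bound persists, (9) gives $s=\rho^2U_0(\theta)+O(\epsilon^3)$. On bounded time intervals, $y(t)=e^{i\beta(t-t_0)}y(t_0)+O(\epsilon^2)$, while the solution of the amplitude equation changes by only $O(\epsilon^3)$. Together these give the assertions of that theorem.
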